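\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\title{\bf Generative Simultaneous Inference at All High Quantile Levels for Regression of Tail Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider inference for linear high quantile regression simultaneously at all levels $1-k/n$, $1\le k\le k_n=o(n)$, for time series whose extremes may cluster. Existing theory either requires $k\to\infty$ or excludes clustering. Under tail adversarial stability we prove an invariance principle that couples the regression score with the score of a moving-maximum process, uniformly over extreme and intermediate levels. Fitting this process to the data gives confidence regions for the whole coefficient curve with asymptotically exact simultaneous coverage, and a homogeneity test that compares all levels at once. No density or long-run variance is estimated, and no conditional density or marginal domain of attraction is assumed. The regions have the pointwise rate at both ends of the range and lose an iterated logarithmic factor in between. A matching lower bound characterizes the attainable profiles of width and detection rates.
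\end{abstract}

\section{Introduction}\label{sec:intro}

Questions about how a regressor acts on the tail of a response are rarely confined to one quantile level. Elsner, Kossin and Jagger (2008), for example, compared trends in several upper quantiles of cyclone wind speeds, and the extrapolation method recommended by Wang, Li and He (2012) depends on whether the slopes are constant throughout the tail. In such analyses many levels are inspected, the most interesting ones leave few observations above the fitted line, and these observations arrive in clusters. A satisfactory theory has to accommodate all three features.

Write the level as $1-k/n$. Chernozhukov (2005) obtained the limit laws of regression quantiles at extreme orders, where $k$ is fixed, and at intermediate orders, where $k\to\infty$. Chernozhukov and Fern\'andez-Val (2011) turned these into feasible inference. Both papers exclude clusters of extremes, and the second leaves the validity of its subsampling method without that restriction as a conjecture. Zhang (2021) allowed clusters by introducing tail adversarial stability, but needed $k\to\infty$. Zhang, Wu and Gao (2026), whose work is our starting point, derived a Bahadur representation and a homogeneity test for two preselected levels. Their test requires $k/(\log n)^4\to\infty$ and a bounded conditional density, and it is calibrated with independent simulated samples. In their experiments with clustered data and ten expected exceedances, coverage at the nominal level $0.90$ falls as low as $0.35$ for the $\chi^2$ approximation and $0.82$ for the simulated calibration. Uniform inference for time series quantile regression, as in Chen et al.\ (2026), rests on a Gaussian limit for the score, which is not available for fixed $k$. We know of no regression procedure proved valid at extreme orders under clustering, and of none that covers the extreme and intermediate orders of a dependent series simultaneously.

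This article provides such a procedure and shows that its rates are optimal. Theorem \ref{thm:coupling} replaces the Gaussian approximation by a coupling with a moving-maximum process, accurate at all levels at once. Theorem \ref{thm:main}, our main result, shows that fitting this process to the data yields confidence regions with asymptotically exact simultaneous coverage. Their radius at level $k/n$ is the pointwise rate times a weight $w(k)$ chosen by the user. Up to constants, a weight is attainable if and only if
\[
\sup_n\sum_j\exp\Big\{-c\min_{2^{j-1}<k\le2^j}w(k)^2\Big\}<\infty\quad\text{for some }c>0;
\]
the necessity is Theorem \ref{thm:lower}. The same condition determines which departures from homogeneity can be detected.

Several ingredients have precedents. Inverting the quantile regression score is the method of Chernozhukov, Hansen and Jansson (2009) for independent ranks, for which the score is pivotal; see Li, Lei and Wu (2026) for a fixed quantile under dependence. For independent data, weighted Gaussian and Poisson approximations are due to Cs\"org\H o et al.\ (1986) and Einmahl (1997), and iterated logarithmic calibration was used by D\"umbgen and Wellner (2023). For dependent data, the cluster limits of Davis and Hsing (1995) and Basrak and Segers (2009) concern extreme orders, while the Gaussian approximations of Drees (2000) and Rootz\'en (2009) concern intermediate orders. Our generative model is the maxima of moving maxima process of Smith and Weissman (1996). Building such a process from cluster shapes is close in spirit to Jan{\ss}en (2019) and Drees, Jan{\ss}en and Neblung (2021).

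Section \ref{sec:setting} describes the model, Section \ref{sec:coupling} gives the invariance principle, and Section \ref{sec:inference} develops the inference procedure and its optimality. Section \ref{sec:discussion} discusses the scope of the results. All proofs are in the Supplementary Material at the end.

\section{Setting and Framework}\label{sec:setting}

We observe responses $y_1,\ldots,y_n$ and deterministic regressors $\bx_i\in\mathbb R^p$, with $p$ fixed. All objects may depend on $n$, which we usually suppress. Fix $\alpha_0\in(0,1)$. For $0<\alpha\le\alpha_0$, the $(1-\alpha)$-th quantile of $y_i$ is
\[
Q_i(\alpha)=\bx_i^\top\bbeta(\alpha),
\]
which is assumed continuous and strictly decreasing in $\alpha$. Serial dependence enters through uniform $(0,1)$ tail ranks $U_i$:
\begin{equation}\label{eq:model}
y_i=Q_i(U_i)\ \text{ if }U_i\le\alpha_0,\qquad y_i\le Q_i(\alpha_0)\ \text{ otherwise}.
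\end{equation}
As in Wu (2005), $U_i=G_n(\ldots,\epsilon_{i-1},\epsilon_i)$ for i.i.d.\ innovations $\epsilon_t$. The model includes the heteroskedastic regression $y_i=\bx_i^\top\boldsymbol\mu+(\bx_i^\top\boldsymbol\gamma)e_i$ with $\bx_i^\top\boldsymbol\gamma>0$ and stationary errors of this causal form, for which $U_i=1-F(e_i)$ with $F$ the distribution function of $e_i$.

Let $U_j^\star$ be $U_j$ with $\epsilon_0$ replaced by an independent copy. In the rank scale, the tail adversarial stability measure of Zhang (2021) is
\[
\theta(j)=\sup_n\sup_{0<\alpha\le\alpha_0}\pr(U_j^\star>\alpha\mid U_j\le\alpha),\qquad j\ge0 .
\]
Put $\Sigma_n=n^{-1}\sum_i\bx_i\bx_i^\top$, $\bz_i=\Sigma_n^{-1/2}\bx_i$ and $I_i(\alpha)=\ind{U_i\le\alpha}$. The quantile regression score at the true coefficient is almost surely
\[
\bS_n(\alpha)=\sum_{i=1}^n\bz_i\{I_i(\alpha)-\alpha\}.
\]
We study the levels $\alpha=k/n$ for integers $1\le k\le k_n$, where $k_n=o(n)$ is otherwise arbitrary. We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_q$ for the $L^q$ norm. The symbol $\lesssim$ hides constants that depend only on the constants in the conditions and on fixed exponents.

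\section{An Invariance Principle for All High Quantile Levels}\label{sec:coupling}

We use the following conditions, whose constants do not depend on $n$.
\begin{itemize}
\item[(A1)] $\theta(j)\le C(1+j)^{-\lambda}$ for some $\lambda>2$.
\item[(A2)] For every $d\ge1$ and $x\in[0,\infty)^d$, as $\alpha\downarrow0$ and $n\to\infty$ jointly,
\[
\alpha^{-1}\pr(U_j\le\alpha x_j\text{ for some }1\le j\le d)\to\Lambda_d(x)
\]
for some limit $\Lambda_d(x)$.
\item[(A3)] $\Sigma_n$ is nonsingular and $\max_i|\bz_i|\le C_z$.
\item[(A4)] There are $\sigma_n(\alpha)>0$ and $C_Q\ge1$ such that, for all $i$, $\alpha\le\alpha_0/2$ and $\alpha'\in[\alpha/2,2\alpha]$,
\[
C_Q^{-1}\sigma_n(\alpha)|\alpha'/\alpha-1|\le|Q_i(\alpha')-Q_i(\alpha)|\le C_Q\sigma_n(\alpha)|\alpha'/\alpha-1|.
\]
\end{itemize}

Condition (A1) is the power-law form of the requirement $\sum_j\theta(j)^{1/2}<\infty$ of Zhang (2021). Condition (A2) says that the tail dependence functions exist, and it places no restriction on the marginal law. Condition (A3) covers polynomial trends and seasonal indicators, and no limit is assumed for the design or its autocovariances. In the heteroskedastic regression with $\bx_i^\top\boldsymbol\gamma$ bounded away from zero and infinity, (A4) holds with $\sigma_n(\alpha)=\alpha/F'\{F^{-1}(1-\alpha)\}$ whenever this function varies by a bounded factor on each interval $[\alpha,2\alpha]$. Uniform, normal, exponential and Pareto tails all qualify.

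As an illustration, take the moving-maximum errors $e_i=\max_{j\ge0}a_j\epsilon_{i-j}$ of Hall, Peng and Yao (2002), with unit Fr\'echet innovations and $\sum_ja_j=1$. Then $\theta(j)\lesssim a_j$ and $\Lambda_d(x)=\sum_t\max_jx_ja_{t+j}$, where $a_j=0$ for $j<0$. So (A1) and (A2) hold if $a_j=O(j^{-\lambda})$. The law of $e_i$ given the past has an atom here, so it matters that no conditional density is assumed. Bai and Zhang (2024) bound $\theta(j)$ for heavy-tailed linear and stochastic volatility processes.

Levels are weighted by a function $w=w_n:\{1,\ldots,k_n\}\to[1,\infty]$. For $j\ge0$ let $w_j=\min\{w(k):2^{j-1}<k\le2^j,\ k\le k_n\}$, with $\min\emptyset=\infty$.
\begin{itemize}
\item[(W)] $\sup_n\sum_j\exp(-cw_j^2)<\infty$ for some $c>0$.
\end{itemize}
Taking $w=1$ at finitely many levels and $w=\infty$ elsewhere gives the setting of preselected levels. The whole tail is covered by
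\begin{equation}\label{eq:weight}
w(k)=\big[\log\log\{e^e\min(k,k_n/k)\}\big]^{1/2},
\end{equation}
which satisfies (W) with $c=2$ and is bounded at both ends of the range.

We now define the approximating process. Let $(a_{l,j})$ be a finite array of nonnegative numbers with $\sum_{l,j}a_{l,j}=1$, extended by zero to all $j\in\mathbb Z$. Each row $l$ is the shape of a cluster. With i.i.d.\ uniform $(0,1)$ variables $V_{l,t}$, set
\begin{equation}\label{eq:gen}
I_i^\circ(\alpha)=\sum_{l,j}\ind{V_{l,i-j}\le\alpha a_{l,j}},\qquad \bS_n^\circ(\alpha)=\sum_{i=1}^n\bz_i\{I_i^\circ(\alpha)-\alpha\}.
\end{equation}
Thus $I_i^\circ(\alpha)$ counts the terms of the moving maximum $\max_{l,j}a_{l,j}/V_{l,i-j}$ that reach $1/\alpha$, and $EI_i^\circ(\alpha)=\alpha$ exactly. Let $n_l(x)=\#\{j:a_{l,j}\ge x\}$, and let $j_l$ be the position of a largest entry in row $l$. For a sequence of such arrays, indexed by $n$, we consider three conditions.
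\begin{itemize}
\item[(G1)] $\sum_l\int_0^1n_l(x)^q\,dx\le C$ for some $q>2$.
\item[(G2)] $\lim_{d\to\infty}\limsup_n\Gamma_n(d)=0$, where $\Gamma_n(d)=\sum_l\sum_{|j-j_l|>d}a_{l,j}$.
\item[(G3)] $\Lambda^\circ_{d}(x):=\sum_l\sum_{t\in\mathbb Z}\max_{1\le j\le d}x_ja_{l,t+j}\to\Lambda_d(x)$ for all $d$ and $x$.
\end{itemize}
They say that cluster sizes have a moment above the second, that clusters do not spread out, and that their shapes match those of the data. Lemma \ref{lem:patterns} will construct such arrays from the sample.

Decreasing the exponents if necessary, we assume $2<q<\lambda<3$ and put $\gamma=(q-2)/(2q-2)$. For an interval $B$ of $m$ integers and numbers $c_i\in[0,1]$, let
\[
X_B(\alpha)=\sum_{i\in B}c_i\{I_i(\alpha)-\alpha\}.
\]
Write $X$ for $X_{\{1,\ldots,n\}}$ and $X^\circ$ for the same sum with $I_i^\circ$ in place of $I_i$. The bounds in the next two lemmas are uniform in $(c_i)$.

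\begin{lemma}\label{lem:moment}
Assume (A1). For $\alpha,\alpha'\le\ba\le\alpha_0$,
\[
\|X_B(\alpha)\|_q\lesssim(m\alpha)^{1/2}+(m\alpha)^{1/q},\qquad
\mathrm{var}\{X_B(\alpha)-X_B(\alpha')\}\lesssim m\ba\,(|\alpha-\alpha'|/\ba)^{2\gamma}.
\]
\end{lemma}

Given $\ba$ and an integer $H\ge0$, let $\alpha_{(H)}$ be the largest multiple of $2^{-H}\ba$ strictly below $\alpha$. For a function $Y$ define
\[
\omega_H(Y)=\sup_{0<\alpha\le\ba}|Y(\alpha)-Y(\alpha_{(H)})|.
\]
In particular $\omega_0(X)=\sup_{\alpha\le\ba}|X(\alpha)|$.

\begin{lemma}\label{lem:max}
Let $Y=X$ under (A1), or $Y=X^\circ$ under (G1). Let $\ba\le\alpha_0$ and $k=n\ba\ge1$. Then $\|\omega_0(Y)\|_q\lesssim k^{1/2}$. Moreover, there are $C,\kappa>0$ and constants $C_H$ such that, for all $t\ge1$,
\[
\pr\big[\omega_H(Y)>C2^{-\gamma H}\{k(t+H)\}^{1/2}\big]\le e^{-t}+C_Hk^{-\kappa}.
\]
\end{lemma}

These bounds depend on $n$ only through $k$, which lets us sum them over all scales. They are proved by an induction on $k$ that works for every $\lambda>2$. We can now state the invariance principle.

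\begin{theorem}\label{thm:coupling}
Assume (A1)--(A3), (G1)--(G3) and (W). Then $(U_i)$ and $(V_{l,t})$ can be constructed on one probability space so that
\[
\max_{1\le k\le k_n}\frac{|\bS_n(k/n)-\bS_n^\circ(k/n)|}{k^{1/2}w(k)}\to0\quad\text{in probability}.
\]
\end{theorem}

The process $\bS_n^\circ(k/n)$ is approximately a centered compound Poisson sum for fixed $k$ and approximately Gaussian for large $k$. The theorem covers both cases and everything between them, so no regime has to be selected. Independent simulated data would not serve. For $e_i=\max(\epsilon_i,\epsilon_{i-1})$, the probability of no exceedance at level $k/n$ tends to $e^{-k/2}$, against $e^{-k}$ under independence.

The exponent 2 in (A1) cannot be lowered without losing the scale $k^{1/2}$. Fix $1<\lambda<2$. Let $\epsilon_t=(V_t,L_t)$ have independent components, with $V_t$ uniform and $L_t$ an integer satisfying $\pr(L_t>j)=(1+j)^{-\lambda}$ for $j\ge0$. Let $U_i$ be the probability integral transform of $\min\{V_t:t\le i<t+L_t\}$. Then $\theta(j)\le(1+j)^{-\lambda}$. At level $\alpha=n^{-2/3}$ the exceedances form runs of lengths $L_t$, and the probability that two runs overlap or that a run crosses an end of the sample is $O(n\alpha^2+\alpha)\to0$. Otherwise $\sum_iI_i(\alpha)$ is a sum of a binomial number of independent copies of $L_0$. By the stable limit theorem its fluctuations are of order $k^{1/\lambda}\gg k^{1/2}$.

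\section{Generative Simultaneous Inference}\label{sec:inference}

\subsection{Score Statistic and Localization}

Let $\hat\bbeta_k$ be any regression quantile (Koenker and Bassett, 1978) at level $1-k/n$. For $\bb\in\mathbb R^p$ define
\[
\mathcal S_k(\bb)=\min\Big\{\Big|\sum_{i=1}^n\bz_i(\chi_i-k/n)\Big|:\ \ind{y_i>\bx_i^\top\bb}\le\chi_i\le\ind{y_i\ge\bx_i^\top\bb}\Big\}.
\]
This is the norm of the smallest subgradient of the rescaled check loss. Hence $\mathcal S_k(\hat\bbeta_k)=0$, even when there are ties, and $\mathcal S_k\{\bbeta(k/n)\}=|\bS_n(k/n)|$ almost surely. Put
\[
T_n=\max_{k\le k_n}\frac{|\bS_n(k/n)|}{k^{1/2}w(k)},\qquad
T_n^\circ=\max_{k\le k_n}\frac{|\bS^\circ_n(k/n)|}{k^{1/2}w(k)},\qquad
\rho(k)=\frac{\sigma_n(k/n)\,w(k)}{k^{1/2}}.
\]
In the heteroskedastic regression, $\sigma_n(k/n)k^{-1/2}$ is the pointwise rate of Zhang (2021). The next lemma converts a small score into closeness to the true coefficient.

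\begin{lemma}\label{lem:local}
Assume (A1), (A3), (A4) and (W). There are a constant $C_1$ and random variables $\Xi_n=O_p(1)$, with $\Xi_n\ge\max(1,T_n)$, such that the following holds for large $n$. For every $c\ge0$ and every $k\le k_n$ with $k\ge C_1^2(c+\Xi_n)^2w(k)^2$,
\[
\mathcal S_k(\bb)\le ck^{1/2}w(k)\quad\text{implies}\quad|\Sigma_n^{1/2}\{\bb-\bbeta(k/n)\}|\le C_1(c+\Xi_n)\rho(k).
\]
\end{lemma}

\subsection{A Generative Approach and Its Asymptotic Theory}

Choose an integer block length $r$ and thresholds $u$ and $v$ such that
\begin{equation}\label{eq:tuning}
r\to\infty,\qquad nu\to\infty,\qquad u/v\to0,\qquad rv=O(1).
\end{equation}
One choice is $r=\lceil n^{1/4}\rceil$, $v=n^{-1/4}$ and $u=n^{-1/2}$. Fix a significance level $\tau\in(0,1)$ and any small $\eta>0$. For a given matrix $A$, the homogeneity hypothesis is
\[
H_0:\ A\bbeta(k/n)\text{ is the same for all }k\le k_n .
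\]
The procedure has five steps.
\begin{itemize}
\item[(i)] Estimate the ranks by $\hat U_i=n^{-1}[1+\#\{1\le k\le2nv:y_i\le\bx_i^\top\hat\bbeta_k\}]$. This is the rearrangement of Chernozhukov, Fern\'andez-Val and Galichon (2010).
\item[(ii)] For $l\le n/r$ let $B_l=\{(l-1)r+1,\ldots,lr\}$ and $\hat M_l=\min_{i\in B_l}\hat U_i$. Set
\[
\hat a_i=(\hat M_l/\hat U_i)\ind{\hat M_l\le u,\ \hat U_i\le v}\quad(i\in B_l),\qquad\hat D=\sum_i\hat a_i,
\]
and $a_{l,j}=\hat a_{(l-1)r+j}/\hat D$ for $1\le j\le r$. If $\hat D=0$, use any array.
\item[(iii)] Generate (\ref{eq:gen}) from this array, together with an independent uniform $(0,1)$ variable $W^\circ$. Let $\hat c$ be the $(1-\tau)$-th quantile of $T_n^\circ+\eta W^\circ$ given the data.
\item[(iv)] Draw an independent uniform $(0,1)$ variable $W$, and report the regions
\[
\mathcal C_k=\Big\{\bb:\frac{\mathcal S_k(\bb)}{k^{1/2}w(k)}+\eta W\le\hat c\Big\},\qquad1\le k\le k_n .
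\]
\item[(v)] Reject $H_0$ if the sets $A\mathcal C_k$, $k\le k_n$, have no common point.
\end{itemize}
The term $\eta W$ handles the discreteness of exceedance counts at small $k$. Dropping it in step (iv) only enlarges the regions.

\begin{lemma}\label{lem:patterns}
Assume (A1)--(A4) and (\ref{eq:tuning}). The array of step (ii) satisfies (G1)--(G3) in probability. That is, the sum in (G1) is $O_p(1)$ for any $q\in(2,\lambda)$; for every $\varepsilon>0$, $\lim_d\limsup_n\pr\{\Gamma_n(d)>\varepsilon\}=0$; and $\Lambda_d^\circ(x)\to\Lambda_d(x)$ in probability.
\end{lemma}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4), (W) and (\ref{eq:tuning}).
\begin{itemize}
\item[(a)] $\pr\{\bbeta(k/n)\in\mathcal C_k\text{ for all }1\le k\le k_n\}\to1-\tau$.
\item[(b)] For every $\varepsilon>0$ there is $M<\infty$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. For all $k\le k_n$ with $k\ge Mw(k)^2$,
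\[
\sup_{\bb\in\mathcal C_k\cup\{\hat\bbeta_k\}}|\Sigma_n^{1/2}\{\bb-\bbeta(k/n)\}|\le M\rho(k).
\]
\end{itemize}
\end{theorem}

Part (a) includes $k=1$. With the weight (\ref{eq:weight}), part (b) applies to all $k$ above a constant. It gives the pointwise rate both for fixed $k$ and for $k\asymp k_n$, although $\sigma_n$ is never estimated.

Call a model \emph{$M$-separated} if there are $k,k'\le k_n$ with $k\ge Mw(k)^2$, $k'\ge Mw(k')^2$ and
\[
|A\{\bbeta(k/n)-\bbeta(k'/n)\}|>M|A\Sigma_n^{-1/2}|\{\rho(k)+\rho(k')\}.
\]
The levels $k$ and $k'$ need not be known.

\begin{corollary}\label{cor:test}
Under the conditions of Theorem \ref{thm:main}, the test in step (v) has asymptotic size at most $\tau$. For every $\varepsilon>0$ there is $M$, depending only on $\varepsilon$, $\tau$, $p$ and the constants in the conditions, such that its asymptotic power against $M$-separated models is at least $1-\varepsilon$.
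\end{corollary}

\subsection{Optimality}

Condition (W) is necessary, already for two groups of independent observations. Take $\bx_i=(1,(-1)^i)^\top$, $A=(0,1)$, independent ranks and $\sigma_n(\alpha)=\alpha$. Let $P_0$ be the homogeneous model $y_i=-U_i$. Let $\mathcal P_n(M)$ be the class of $M$-separated models of this kind that satisfy (A4) with $C_Q=2$.

\begin{theorem}\label{thm:lower}
Suppose (W) fails. Then for every $M>0$ and every sequence of tests $\phi_n$,
\[
\liminf_{n\to\infty}\Big\{\inf_{P\in\mathcal P_n(M)}E_P\phi_n-E_{P_0}\phi_n\Big\}\le0 .
\]
\end{theorem}

Consequently, when (W) fails, no regions can have both properties of Theorem \ref{thm:main} along all sequences of these models. If they did, we could reject whenever some region with $k\ge Mw(k)^2$ leaves the ball of radius $M\rho(k)$ around the $P_0$ coefficient. This test would have size at most $\varepsilon$ and asymptotic power at least $1-\tau$ on $\mathcal P_n(M)$, contradicting the theorem for $\varepsilon<1-\tau$. In particular, if $k_n\to\infty$, the iterated logarithm in (\ref{eq:weight}) cannot be replaced by a function of smaller order.

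\section{Discussion}\label{sec:discussion}

A single generative model calibrates high quantile regression from the most extreme level to any intermediate level, under clustering and at optimal rates. Relative to Zhang, Wu and Gao (2026), we remove the lower bound on $k$, the conditional density, the density and variance estimates, and the restriction to two levels. In exchange we assume bounded regressors, a power rate for $\theta(j)$, and the existence of all tail dependence functions rather than only pairwise ones. The last assumption is what transfers cluster shapes seen at level $u$ to level $1/n$.

The coverage of the regions is asymptotically exact, but the homogeneity test is obtained by projection and can be conservative. For the smallest $k$ the regions may be unbounded, since the marginal tail is not extrapolated. Random regressors that are independent of the ranks are covered by conditioning, whereas lagged responses are not. We solve the inference problem behind the conjecture of Chernozhukov and Fern\'andez-Val (2011) in the present setting by a different method, and make no claim about their subsampling scheme. Finite-sample performance is not examined here.

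\section*{Supplementary Material: Technical Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{S.1\quad Preliminaries}

Put $\delta=\lambda-2\in(0,1)$. The constant $\kappa>0$ may be decreased from line to line.

Let $Z=\sum_sZ_s$ be a finite sum of independent centered vectors in $\mathbb R^N$. Let $\varsigma^2$ be the largest variance of a coordinate of $Z$, and let $\Phi^q=\sum_sE|Z_s|_\infty^q$. We use three known inequalities:
\begin{align}
E|Z|_\infty&\lesssim\varsigma\{\log(2N)\}^{1/2}+\Phi\log(2N),\label{T1}\\
\big\||Z|_\infty\big\|_q&\lesssim E|Z|_\infty+\Phi,\label{T2}\\
\pr(|Z|_\infty\ge2E|Z|_\infty+x)&\le\exp\{-x^2/(3\varsigma^2)\}+C(\Phi/x)^q,\qquad x>0.\label{T3}
\end{align}
They follow, respectively, from Chernozhukov, Chetverikov and Kato (2015, Lemma 8), the Hoffmann-J{\o}rgensen inequality (Ledoux and Talagrand, 1991, Theorem 6.20), and the Fuk--Nagaev inequality of Einmahl and Li (2008). For $N=1$, (\ref{T2}) gives Rosenthal's inequality $\|Z\|_q\lesssim\varsigma+\Phi$. We also use its form for independent nonnegative variables,
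\begin{equation}\label{T4}
E\Big(\sum_sZ_s\Big)^q\lesssim\sum_sEZ_s^q+\Big(\sum_sEZ_s\Big)^q,
\end{equation}
and H\"older's inequality in the form
\begin{equation}\label{T5}
\sum_sEZ_s^2\le\Big(\sum_sE|Z_s|\Big)^{2\gamma}\Big(\sum_sE|Z_s|^q\Big)^{1-2\gamma}.
\end{equation}

Let $I_j'(\alpha)$ be $I_j(\alpha)$ with all $\epsilon_t$, $t\le0$, replaced by independent copies. Replace them one at a time. By symmetry, the step at $t$ changes the indicator with probability at most $2\alpha\theta(j-t)$. The remainder after finitely many steps tends to zero, because $I_j(\alpha)$ is an $L^1$ limit of functions of finitely many innovations. Hence
\begin{equation}\label{eq:past}
\pr\{I_j(\alpha)\ne I_j'(\alpha)\}\lesssim\alpha j^{-1-\delta},\qquad j\ge1,\ \alpha\le\alpha_0 .
\end{equation}

The \emph{decoupled copy} of $(U_i)$ on an interval $P$ keeps the innovations indexed by $P$ and replaces all earlier ones by fresh independent copies. Decoupled copies on disjoint intervals are independent and have the original law. Suppose two versions of $(U_i)_{i\in P}$, with $|P|=b$, share the innovations in $P$ and have independent earlier innovations. Let $\Delta_P(\alpha)$ count the $i\in P$ at which their indicators differ. By (\ref{eq:past}) and Minkowski's inequality,
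\begin{equation}\label{eq:cut}
\|\Delta_P(\alpha)\|_{q'}^{q'}\lesssim
\begin{cases}\alpha,&1\le q'<1+\delta,\\ \alpha b^{q'-1-\delta},&q'>1+\delta.\end{cases}
\end{equation}

For the generative process and a set $J$ of $m$ integers, let
\[
N_{l,t}^J(\alpha)=\#\{j:t+j\in J,\ V_{l,t}\le\alpha a_{l,j}\}.
\]
The numbers $\#\{j:t+j\in J,\ a_{l,j}\ge x\}$ are at most $n_l(x)$, and their sum over $t$ is $mn_l(x)$. Therefore, under (G1),
\begin{equation}\label{eq:genmom}
\sum_{l,t}E\{N^J_{l,t}(\alpha)\}^q\le m\alpha\sum_l\int_0^1n_l(x)^q\,dx\lesssim m\alpha .
\end{equation}

\subsection*{S.2\quad Proof of Lemma \ref{lem:moment}}

We telescope over the range of dependence, as in Berkes, H\"ormann and Schauer (2009) and Liu, Xiao and Wu (2013). Let $N$ be the least power of two with $N\ge m$. For $b=1,2,4,\ldots,N/2$, cut $B$ into consecutive blocks of length $b$, padding the last block with terms having $c_i=0$. Let $X^{[b]}$ be $X_B$ computed from the decoupled copies on these blocks, with all fresh innovations independent, and let $X^{[N]}=X_B$.

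The difference $X^{[2b]}(\alpha)-X^{[b]}(\alpha)$ is a sum of at most $m/b$ independent centered terms, one for each block of length $2b$. Inequality (\ref{eq:cut}) applies to each half of such a block. So the difference has variance $\lesssim m\alpha b^{-\delta}$, and the $q$-th moments of its terms sum to $\lesssim m\alpha b^{q-\lambda}$. The sum $X^{[1]}$ has independent terms. Rosenthal's inequality and summation over $b$ give the first bound. They also give, for every power of two $R\le N$,
\begin{equation}\label{eq:blockvar}
\|X_B(\alpha)-X^{[R]}(\alpha)\|_2^2\lesssim m\alpha R^{-\delta}.
\end{equation}

For an increment with $|\alpha-\alpha'|=h\ba$, each block term has second moment $\lesssim\min(\ba b^{1-\delta},b^2h\ba)$. The standard deviation of the increment is thus
\[
\lesssim(m\ba)^{1/2}\sum_{b=1,2,4,\ldots}\min(b^{-\delta},bh)^{1/2}\lesssim(m\ba)^{1/2}h^{\delta/(2+2\delta)}.
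\]
Finally $\delta/(2+2\delta)\ge\gamma$, because $q-2<\delta$. \qed

\subsection*{S.3\quad Proof of Lemma \ref{lem:max}}

\emph{Step 1: independent summands.} Let $Y=\sum_sY_s$ be a sum of independent centered functions on $[0,\ba]$ with $Y_s(0)=0$. Suppose that increments of $Y$ of length $h\ba$ have variance $\lesssim kh^{2\gamma}$, and put $\Phi^q=\sum_sE\sup|Y_s|^q$.

For $L\ge H$, let $\omega_{H,L}(Y)$ be the maximum of $|Y(\alpha)-Y(\alpha')|$, where $\alpha'<\ba$ is a multiple of $2^{-H}\ba$ and $\alpha\in[\alpha',\alpha'+2^{-H}\ba]$ is a multiple of $2^{-L}\ba$. Each such difference is a sum of at most one dyadic increment of each length $2^{-\ell}\ba$, $H\le\ell\le L$. Applying (\ref{T1}) at each $\ell$ gives
\[
E\omega_{H,L}(Y)\lesssim2^{-\gamma H}\{k(H+1)\}^{1/2}+(L+1)^2\Phi .
\]
By (\ref{T2}) and (\ref{T3}), for $t\ge1$,
\begin{gather}
\|\omega_{0,L}(Y)\|_q\lesssim k^{1/2}+(L+1)^2\Phi,\label{eq:ind1}\\
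\pr\big[\omega_{H,L}(Y)>C2^{-\gamma H}\{k(t+H)\}^{1/2}+C(L+1)^2\Phi\big]\le e^{-t}+C_H\Phi^qk^{-q/2}.\label{eq:ind2}
\end{gather}
All processes to which we apply this have $Y(\alpha)+k\alpha/\ba$ nondecreasing, so that
\begin{equation}\label{eq:grid}
\omega_H(Y)\le\omega_{H,L}(Y)+k2^{-L}.
\end{equation}
In proving the tail bound we may assume that $k$ exceeds a constant depending on $H$, since $C_H$ can be enlarged. Terms of order $k^{1/2-\kappa}$ are then absorbed by $2^{-\gamma H}k^{1/2}$.

\emph{Step 2: the generative process.} The process $X^\circ$ is a sum of independent terms indexed by $(l,t)$. By (\ref{eq:genmom}), $\Phi^q\lesssim k$. Before centering, the increments of length $h\ba$ are nonnegative with total mean at most $kh$, so (\ref{T5}) gives the required variance bound. Both assertions for $X^\circ$ follow from (\ref{eq:ind1})--(\ref{eq:grid}) with $2^L\in[k,2k)$.

\emph{Step 3: the moment bound for $X$.} For a general interval $B$, write $k=m\ba$ and $F=\omega_0(X_B)$. Let $\mathcal A(k^*)$ be the supremum of $\|F\|_q/k^{1/2}$ over all $n$, $B$, $(c_i)$ and $\ba\le\alpha_0$ with $1\le k\le k^*$. By monotonicity,
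\begin{equation}\label{eq:crude}
F\le k+|X_B(\ba)|,
\end{equation}
so $\mathcal A(k^*)<\infty$ by Lemma \ref{lem:moment}. We show that $\mathcal A$ is bounded.

Fix $q'\in(q-1,1+\delta)$, and then $\varepsilon>0$ so small that $(1+\varepsilon q')/q<1/2$ and $\varepsilon(1+2q')<(q'-1)/2$. For large $k\le k^*$, cut $B$ into $K=\lceil k^\varepsilon\rceil$ intervals with lengths between $m/(2K)$ and $2m/K$. Let $\tilde X$ be $X_B$ computed from the decoupled copies on these intervals, and let $\tilde F=\omega_0(\tilde X)$. By Lemma \ref{lem:moment}, Step 1 applies to $\tilde X$, with
\begin{equation}\label{eq:Phi}
\Phi\le K^{1/q}\mathcal A(k^*)(2k/K)^{1/2}\lesssim\mathcal A(k^*)k^{1/2-\varepsilon(1/2-1/q)}.
\end{equation}
Taking $2^L\in[k,2k)$ gives $\|\tilde F\|_q\lesssim k^{1/2}+(\log k)^2\Phi$.

Let $\Delta(\alpha)$ count the indicators changed by the decoupling. By (\ref{eq:cut}), $\|\Delta(\alpha)\|_{q'}\lesssim K$. For $1\le x\le k$, take a grid of $\lceil k/x\rceil$ equal steps in $[0,\ba]$. Monotonicity gives $F\le\tilde F+\max_{\rm grid}\Delta+x$. Hence
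\[
\pr(F-\tilde F>2x)\lesssim(k/x)K^{q'}x^{-q'} .
\]
Since $q<1+q'$, integration gives $E\min\{(F-\tilde F)_+,k\}^q\lesssim kK^{q'}\lesssim k^{q/2}$. By (\ref{eq:crude}),
\[
F\le\tilde F+\min\{(F-\tilde F)_+,k\}+|X_B(\ba)|.
\]
Therefore $\|F\|_q/k^{1/2}\le C+\mathcal A(k^*)/2$ whenever $k_0\le k\le k^*$, where $C$ and $k_0$ do not depend on $k^*$. It follows that $\mathcal A(k^*)\le\max\{\mathcal A(k_0),2C\}$.

\emph{Step 4: the tail bound for $X$.} Use the same decoupling, now on the grid with $2^L\in[k^{1/2+\varepsilon},2k^{1/2+\varepsilon})$. Then
\[
\omega_H(X)\le\omega_{H,L}(\tilde X)+2\max_{\rm grid}\Delta+k^{1/2-\varepsilon},
\]
and
\[
\pr\big(\max_{\rm grid}\Delta>k^{1/2-\varepsilon}\big)\lesssim k^{\varepsilon(1+2q')-(q'-1)/2}\le k^{-\kappa}.
\]
By Step 3 and (\ref{eq:Phi}), $\Phi\lesssim k^{1/2-\kappa}$. Inequality (\ref{eq:ind2}) completes the proof. \qed

\subsection*{S.4\quad Proof of Theorem \ref{thm:coupling}}

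Each coordinate of $\bS_n$ is $C_z$ times a difference of two sums of the form $X$, and likewise for $\bS_n^\circ$. It therefore suffices to treat $D=X-X^\circ$ with a coupling that does not depend on $(c_i)$. Steps 1--3 construct a coupling such that, uniformly over $1\le k=n\alpha\le2k_n$,
\begin{equation}\label{eq:L2}
ED(\alpha)^2=o(k),
\end{equation}
and such that, for each $\varepsilon>0$, all large $n$ and all $t\ge1$,
\begin{equation}\label{eq:point}
\pr\{|D(\alpha)|>\varepsilon(kt)^{1/2}\}\le Ce^{-t}+C_\varepsilon k^{-\kappa}.
\end{equation}
By (\ref{T3}), a bound of the form (\ref{eq:point}) holds for any sum of independent centered variables whose variance is at most $\varepsilon^2k/16$ and whose $q$-th moments sum to $\lesssim k^{q/2-\kappa}$.

Fix a power of two $R$. Cut $\mathbb Z$ into blocks of length $R$, one of them being $\{1,\ldots,R\}$, and let $s(i)$ index the block containing $i$. We take $n$ so large that $2Rk_n\le n$. Let $V^{(s)}=(V^{(s)}_{l,t})$ be independent arrays of i.i.d.\ uniform variables, and define
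\[
V_{l,t}=V_{l,t}^{(s(t+j_l))}.
\]
These variables are again i.i.d.\ uniform. Let $\tilde I_i^\circ$ be $I_i^\circ$ computed from $V^{(s(i))}$, and let $\tilde X^\circ$ be the corresponding sum. With $X^{[R]}$ as in Section S.2,
\[
D=(X-X^{[R]})+(X^{[R]}-\tilde X^\circ)+(\tilde X^\circ-X^\circ).
\]

\emph{Step 1: the first term.} By (\ref{eq:blockvar}) its variance is $\lesssim kR^{-\delta}$. Let $b$ be the largest power of two not exceeding $k^{1/8}$. If $b\le R$, Chebyshev's inequality gives (\ref{eq:point}) for this term.

If $b>R$, Chebyshev's inequality handles $X-X^{[b]}$. The remaining part $X^{[b]}-X^{[R]}$ is a sum of independent centered variables bounded by $b$, with variance $\lesssim kR^{-\delta}$. Their $q$-th moments sum to $\lesssim kb^{q-2}\le k^{q/2-\kappa}$.

\emph{Step 2: the third term.} It is a sum of independent centered variables $Y_{l,t}$, where
\[
Y_{l,t}=\sum_jc_{t+j}\big[\ind{V_{l,t}^{(s(t+j))}\le\alpha a_{l,j}}-\ind{V_{l,t}\le\alpha a_{l,j}}\big]
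\]
and the sum runs over $j$ with $1\le t+j\le n$ and $s(t+j)\ne s(t+j_l)$. For given $(l,j)$, at most $2n\min(1,|j-j_l|/R)$ values of $t$ meet these constraints. So for every $d$,
\[
\sum_{l,t}E|Y_{l,t}|\le4k\{d/R+\Gamma_n(d)\}.
\]

The second indicators in $Y_{l,t}$ sum to at most $N_{l,t}^{\{1,\ldots,n\}}(\alpha)$. The first indicators sum to at most a sum of independent variables, one for each block, distributed as the parts of this count that fall in the blocks. By (\ref{T4}) and superadditivity of $x^q$, that sum has $q$-th moment $\lesssim E\{N_{l,t}^{\{1,\ldots,n\}}(\alpha)\}^q$. Hence $\sum E|Y_{l,t}|^q\lesssim k$ by (\ref{eq:genmom}). By (\ref{T5}), the third term has variance $\lesssim k\{d/R+\Gamma_n(d)\}^{2\gamma}$.

\emph{Step 3: the middle term.} We couple each decoupled block of ranks with its array $V^{(s)}$, independently across blocks. Consider the first block, and denote its ranks by $U_1,\ldots,U_R$. Put $U_i^\circ=\min_{l,j}V^{(s(1))}_{l,i-j}/a_{l,j}$, so that $U_i^\circ\le\alpha$ exactly when $\tilde I_i^\circ(\alpha)\ge1$. By independence and the Bonferroni inequalities, for fixed $x$ and small $\alpha$,
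\begin{equation}\label{eq:union}
\pr(U_i^\circ\le\alpha x_i\text{ for some }i\le R)=\alpha\Lambda_R^\circ(x)+O(\alpha^2).
\end{equation}

Fix $\zeta>1$ and an integer $L\ge1$. For $y>0$, let $g(y)$ be the integer with $\zeta^{-g-1}<y\le\zeta^{-g}$. Assign to a vector $(y_1,\ldots,y_R)$ the \emph{code}
\[
\big(G,\ [\min\{G-g(y_i),L\}]_{i\le R}\big),\qquad G=\max_ig(y_i).
\]
For each $G$ there are at most $(L+1)^R$ codes. Each corresponds to a product of intervals whose endpoints are fixed multiples of $\zeta^{-G}$ or infinite, and at least one of these intervals is bounded. By inclusion--exclusion, (A2), (G3) and (\ref{eq:union}), the probabilities of a code under $(U_i)$ and under $(U_i^\circ)$ differ by $o(\zeta^{-G})$. This is uniform over $G\ge g(2k_n/n)$.

Couple the two codes maximally, and draw the remaining variables from their conditional laws. Under a maximal coupling, the probability that a given code occurs on one side only is the absolute difference of its two probabilities. Suppose that exactly one of $U_i$ and $U_i^\circ$ is at most $\alpha$. There are three cases.
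\begin{itemize}
\item The codes differ. One of them has $G\ge g(\alpha)$, and summing over such codes gives probability $o(\alpha)$.
\item The codes agree and their $i$-th entry is below $L$. Then $\alpha/\zeta<U_i<\alpha\zeta$.
\item The codes agree and their $i$-th entry is $L$. Then $G\ge g(\alpha)+L$, so $\min_{i'}U_{i'}\le\zeta^{1-L}\alpha$.
\end{itemize}
In addition, $E\{\tilde I_i^\circ(\alpha)-1\}_+^2\le E\tilde I_i^\circ(\alpha)\{\tilde I_i^\circ(\alpha)-1\}\le\alpha^2$. Hence
\[
E\{I_i(\alpha)-\tilde I_i^\circ(\alpha)\}^2\le2\alpha\{\zeta-\zeta^{-1}+R\zeta^{1-L}+o(1)\}.
\]

The middle term is a sum of at most $2n/R$ independent centered block terms. Its variance is therefore at most $4Rk\{\zeta-\zeta^{-1}+R\zeta^{1-L}+o(1)\}$. Since $R\alpha\le1$, each block term has $q$-th moment $\lesssim R\alpha$, by Lemma \ref{lem:moment}, (\ref{T4}) and (\ref{eq:genmom}). These moments sum to $\lesssim k$.

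Now choose $d$, then $R$, then $\zeta$ and $L$, and then $n$ large. By (G2), all three variances become an arbitrarily small multiple of $k$. The constants in the $q$-th moment and Chebyshev bounds do not depend on these choices. Letting the choices vary slowly with $n$ gives (\ref{eq:L2}) and (\ref{eq:point}).

\emph{Step 4: summing over scales.} Fix $\varepsilon>0$, and let $t_0$ be a large constant. For $2^{j-1}<k\le2^j$, take $\ba=2^j/n$ and $\alpha=k/n$. Then
\[
|D(\alpha)|\le|D(\alpha_{(H)})|+\omega_H(X)+\omega_H(X^\circ).
\]
For $H\ge1$ the point $\alpha_{(H)}$ takes at most $2^H$ values, all in $[\ba/2,\ba]$. Choose $H$ with $C2^{-\gamma H}(t_0+H)^{1/2}\le\varepsilon$, where $C$ is from Lemma \ref{lem:max}. For fixed $\varepsilon$ this is possible with $2^H$ polynomial in $t_0$.

Apply Lemma \ref{lem:max} with $t=t_0w_j^2$. Apply (\ref{eq:point}) with the same $t$ and with $\varepsilon t_0^{-1/2}$ in place of $\varepsilon$. For any $J\ge1$ and large $n$, we obtain
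\[
\pr\Big\{\max_{2^J<k\le k_n}\frac{|D(k/n)|}{k^{1/2}w(k)}>5\varepsilon\Big\}\le C2^H\sum_je^{-t_0w_j^2}+C_{\varepsilon,t_0}2^{-\kappa J}.
\]
By (W) and $w_j\ge1$, the sum on the right is $\lesssim e^{-t_0}$. So the right side is small if $t_0$ and then $J$ are large. The finitely many levels $k\le2^J$ are handled by (\ref{eq:L2}). \qed

\subsection*{S.5\quad Proof of Lemma \ref{lem:local}}

Take a finite $1/(4C_z)$-net of the unit sphere of $\mathbb R^p$. For $\be_0$ in the net, let $J^\pm=\{i\le n:\pm\bz_i^\top\be_0\ge1/2\}$. Since $n^{-1}\sum_i(\bz_i^\top\be_0)^2=1$, we have $|J^+|+|J^-|\ge\pi_0n$ with $\pi_0=3/(4C_z^2)$.

Let $\Xi_n$ be the largest of $1$, $T_n$ and the quantities
\[
\max_{k\le k_n}\ \sup_{\alpha\le2k/n}\frac{|\sum_{i\in J}\{I_i(\alpha)-\alpha\}|}{k^{1/2}w(k)},
\]
where $J$ ranges over the finitely many sets $J^\pm$. Then $\Xi_n=O_p(1)$. Indeed, for large $j$ use Lemma \ref{lem:max} with $H=0$, $\ba=2^{j+1}/n$ and $t=t_0w_j^2$, and sum the probabilities by (W). For the finitely many remaining $j$ use the moment bound of the same lemma.

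Put $C_1=36C_Q/\pi_0$, $\alpha=k/n$ and
\[
h=9(c+\Xi_n)w(k)/(\pi_0k^{1/2}).
\]
The condition on $k$ gives $h\le1/2$. Suppose that $\Sigma_n^{1/2}\{\bb-\bbeta(\alpha)\}$ has direction $\be$ and length greater than $C_1(c+\Xi_n)\rho(k)=4C_Qh\sigma_n(\alpha)$. Let $\be_0$ be a nearest net point, so that $\pm\bz_i^\top\be\ge1/4$ on $J^\pm$. Let $(\chi_i)$ attain $\mathcal S_k(\bb)$.

The difference $\bx_i^\top\bb-Q_i(\alpha)$ has the sign of $\bz_i^\top\be$. Hence $\bz_i^\top\be\,\{I_i(\alpha)-\chi_i\}\ge0$ for every $i$. On $J^+$, (A4) gives $\bx_i^\top\bb>Q_i\{(1-h)\alpha\}$, so $\chi_i\le I_i\{(1-h)\alpha\}$. On $J^-$ it gives $\bx_i^\top\bb<Q_i\{(1+h)\alpha\}$, so $\chi_i\ge I_i\{(1+h)\alpha\}$. Therefore
\begin{align*}
|\bS_n(\alpha)|+\mathcal S_k(\bb)&\ge\sum_i\bz_i^\top\be\,\{I_i(\alpha)-\chi_i\}\\
&\ge\frac14\sum_{i\in J^+}\big[I_i(\alpha)-I_i\{(1-h)\alpha\}\big]+\frac14\sum_{i\in J^-}\big[I_i\{(1+h)\alpha\}-I_i(\alpha)\big]\\
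&\ge\pi_0hk/4-\Xi_nk^{1/2}w(k).
\end{align*}
It follows that
\[
\mathcal S_k(\bb)\ge\{9(c+\Xi_n)/4-2\Xi_n\}k^{1/2}w(k)>ck^{1/2}w(k).\qquad\qed
\]

\subsection*{S.6\quad Proof of Lemma \ref{lem:patterns}}

By (\ref{eq:tuning}), $v\to0$, $ru\to0$ and $r/n\to0$.

\emph{Step 1: estimated ranks.} Apply Lemma \ref{lem:local} with top level $\lfloor2nv\rfloor$, weight $k^{1/6}$ and $c=0$. Put $k_*=(nu)^{1/2}$ and $h=k_*^{-1/4}$. By (A3) and (A4), with probability tending to one,
\[
Q_i\{(1+h)k/n\}<\bx_i^\top\hat\bbeta_k<Q_i\{(1-h)k/n\}\qquad\text{for all }i\text{ and }k_*\le k\le2nv .
\]
For such $k$, the inequality $y_i\le\bx_i^\top\hat\bbeta_k$ holds if $nU_i\ge(1+h)k$ and fails if $nU_i\le(1-h)k$. Counting these $k$ gives, for a deterministic $\varepsilon_n\to0$ and all $i$,
\begin{equation}\label{eq:ranks}
(1-\varepsilon_n)\min(U_i,2v)-\varepsilon_nu\le\hat U_i\le(1+\varepsilon_n)U_i+\varepsilon_nu .
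\end{equation}
In particular, for $u\le y\le v$, $\hat U_i\le y$ implies $U_i\le2y$. We work on the event (\ref{eq:ranks}), and expectations of quantities involving $\hat U_i$ are restricted to it.

\emph{Step 2: two bounds.} Let $N(y)$ count the ranks that are at most $y$ in an interval of length $b$. If $by=O(1)$, Lemma \ref{lem:moment} gives $EN(y)^{q_1}\lesssim by$ for every $q_1\in[2,\lambda)$. Averaging over $b$ shifts, with $N$ taken on an interval of length $3b$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\pr\Big(U_0\le y,\ \min_{|j|\le b}U_j\le y'\Big)\le b^{-1}E\big[N(y)\ind{N(y')\ge1}\big]\lesssim(yy')^{1/2}.
\end{equation}

If $\hat a_i\ge x>0$, then $U_i\le2\min(u/x,v)$ and the block of $i$ contains a rank at most $2u$. Fix $L\ge1$. If $\hat U_i>Lu$, then $\hat a_i=\int_0^{1/L}\ind{\hat a_i\ge x}\,dx$. Hence (\ref{eq:CS}) with $b=r$ gives
\begin{equation}\label{eq:small}
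E\sum_i\hat a_i\ind{\hat U_i>Lu}\lesssim nu\int_0^{1/L}x^{-1/2}\,dx\lesssim nuL^{-1/2}.
\end{equation}

Next, let $\mathcal N(d,L)$ count the $i\le n$ for which $U_i\le2Lu$ and $U_{i'}\le2Lu$ for some $i'$ with $d<|i'-i|\le r$. By (\ref{eq:past}), $\pr(U_0\le y,U_j\le y)\le y^2+Cyj^{-1-\delta}$. So
\begin{equation}\label{eq:far}
E\mathcal N(d,L)\lesssim nu(L^2ru+Ld^{-\delta}).
\end{equation}

\emph{Step 3: a law of large numbers.} Fix $d'$. By (A2) there is a measure $\nu$ on $[0,\infty)^{2d'+1}\setminus\{0\}$, homogeneous of order $-1$, with $\nu(\max_jx_j\xi_j>1)=\Lambda_{2d'+1}(x)$. Put $\hat\xi_t=(u/\hat U_{t+j})_{|j|\le d'}$ for $d'<t\le n-d'$.

The indicators $\ind{U_{t+j}\le ux_j\text{ for some }|j|\le d'}$ have mean asymptotic to $u\Lambda_{2d'+1}(x)$. By (\ref{eq:past}), their covariances over all lags sum to $O(u)$. Their sum divided by $nu$ therefore converges in probability to $\Lambda_{2d'+1}(x)$. By (\ref{eq:ranks}) and continuity of $\Lambda_{2d'+1}$, the same holds with $\hat U$ in place of $U$.

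These sets determine vague convergence (Resnick, 2007, Lemma 6.1). Thus
\begin{equation}\label{eq:LLN}
(nu)^{-1}\sum_t\psi(\hat\xi_t)\to\int\psi\,d\nu\quad\text{in probability}
\end{equation}
for every bounded, $\nu$-almost everywhere continuous $\psi$ that vanishes near the origin.

\emph{Step 4: condition (G3).} By homogeneity it suffices to take $x\in[0,1]^d$. Put
\[
\Psi(x)=\sum_l\sum_t\max_{1\le j\le d}x_j\hat a_{t+j}\ind{t+j\in B_l}.
\]
Then $\Lambda_d^\circ(x)=\Psi(x)/\hat D$, and $\hat D$ is the case $d=1$, $x=1$ of $\Psi$. We show that $\Psi(x)/(nu)\to\Lambda_d(x)$ in probability.

Let $\Psi_L$ be $\Psi$ with $\hat a_i$ replaced by $\hat a_i\ind{\hat U_i\le Lu}$. By (\ref{eq:small}), $E|\Psi-\Psi_L|\lesssim d\,nuL^{-1/2}$. For $d'>d$ define
\[
\psi(\xi)=\frac{\ind{|\xi|_\infty\ge1}}{|\xi|_\infty}\max_{1\le j\le d}x_j\xi_j\ind{\xi_j\ge1/L}.
\]
Call $t$ \emph{good} if $[t-d',t+d']$ lies in one block $B_l$ and $\hat U_i>u$ at every other index of that block. For good $t$, once $Lu\le v$, the contribution of $t$ to $\Psi_L$ is exactly $\psi(\hat\xi_t)$.

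Any other $t$ contributes at most $d$ to each of $\Psi_L$ and $\sum_t\psi(\hat\xi_t)$, and only if $\hat U_{t+j}\le Lu$ for some $1\le j\le d$. There are $O(d'n/r+r)=o(n)$ relevant values of $t$ whose window is not inside a block, and their expected contribution is $o(nu)$. The remaining values that are not good and do contribute number at most $d\,\mathcal N(d'-d,L)$. By (\ref{eq:far}),
\[
\limsup_n(nu)^{-1}E\Big|\Psi_L-\sum_t\psi(\hat\xi_t)\Big|\lesssim d^2L(d'-d)^{-\delta}.
\]

Write $\nu$ in polar form as $s^{-2}ds\otimes\nu_0(d\vartheta)$, with $|\vartheta|_\infty=1$. If the indicators $\ind{\xi_j\ge1/L}$ are omitted from $\psi$, its integral is
\[
\int\max_{1\le j\le d}x_j\vartheta_j\,\nu_0(d\vartheta)=\nu\Big(\max_{1\le j\le d}x_j\xi_j>1\Big)=\Lambda_d(x).
\]
Restoring them changes the integral by at most
\[
\sum_{j=1}^d\int_0^{1/L}\nu(\xi_j>y,\ |\xi|_\infty\ge1)\,dy\lesssim dL^{-1/2}.
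\]
The last bound is the limit of (\ref{eq:CS}) with $b=2d'$, and it is uniform in $d'$. Now use (\ref{eq:LLN}), and let $n\to\infty$, then $d'\to\infty$, then $L\to\infty$. This proves the claim. In particular $\hat D/(nu)\to1$, and (G3) follows.

\emph{Step 5: conditions (G2) and (G1).} In a nonzero row, $j_l$ is a position at which $\hat U_i=\hat M_l\le u$. Hence
\[
\hat D\,\Gamma_n(d)\le\sum_i\hat a_i\ind{\hat U_i>Lu}+\mathcal N(d,L).
\]
Condition (G2) follows from (\ref{eq:small}) and (\ref{eq:far}), on letting $n$, $d$ and $L$ tend to infinity in this order.

Finally, let $N_l(y)=\#\{i\in B_l:U_i\le y\}$ and take $q<q_1<\lambda$. Then
\[
\hat D\sum_l\int_0^1n_l(x)^q\,dx\le\sum_l\int_0^1\ind{N_l(2u)\ge1}N_l\{2\min(u/x,v)\}^q\,dx .
\]
By H\"older's inequality and Step 2, the right side has expectation
\[
\lesssim\frac nr\int_0^1(ru)^{1-q/q_1}(ru/x)^{q/q_1}\,dx\lesssim nu .
\]
This proves (G1). \qed

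\subsection*{S.7\quad Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:test}}

Let $F_n$ be the distribution function of $T_n+\eta W$. For an array $a$, let $F_{n,a}$ be that of $T_n^\circ+\eta W^\circ$, and put $K_n(a)=\sup_x|F_{n,a}(x)-F_n(x)|$. Both distribution functions are continuous. Under any coupling,
\[
K_n(a)\le E\min(1,|T_n-T_n^\circ|/\eta).
\]
So Theorem \ref{thm:coupling} gives $K_n(a)\to0$ along every deterministic sequence of arrays satisfying (G1)--(G3). The same is true along subsequences.

Let $\hat a$ be the fitted array. Suppose that $\pr\{K_n(\hat a)>\varepsilon\}>\varepsilon$ along a subsequence. List all rational vectors, of all dimensions $d$, in one sequence. By Lemma \ref{lem:patterns}, we can choose a constant $C$, integers $d_1,d_2,\ldots$ and a slowly growing $i_n\to\infty$ such that, for large $n$, the following three statements hold together with probability above $1-\varepsilon$:
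\begin{itemize}
\item the sum in (G1) is at most $C$;
\item $\Gamma_n(d_i)\le1/i$ for all $i\le i_n$;
\item $|\Lambda_d^\circ-\Lambda_d|\le1/i_n$ at the first $i_n$ vectors of the list.
\end{itemize}
Along the subsequence, pick a realization of $\hat a$ that satisfies these statements and has $K_n(\hat a)>\varepsilon$. Each $\Lambda^\circ_d$ and $\Lambda_d$ is 1-Lipschitz in the $\ell^1$ norm, so the selected arrays satisfy (G1)--(G3). This is a contradiction, and hence $K_n(\hat a)\to0$ in probability.

It follows that $F_n(\hat c)\to1-\tau$ in probability. The coverage event is almost surely $\{T_n+\eta W\le\hat c\}$, and $F_n(T_n+\eta W)$ is uniform. This proves (a). Since $T_n=O_p(1)$, we also have $\hat c=O_p(1)$. Part (b) now follows from Lemma \ref{lem:local} with $c=\hat c$. The resulting $M$ depends only on $\varepsilon$, $\tau$, $\eta$, $p$ and the constants in the conditions, and $\eta$ is fixed throughout.

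Under $H_0$, on the coverage event, the common value of $A\bbeta(k/n)$ belongs to every $A\mathcal C_k$. Under an $M$-separated model, on the event in (b), the sets $A\mathcal C_k$ and $A\mathcal C_{k'}$ are disjoint. This proves the corollary. \qed

\subsection*{S.8\quad Proof of Theorem \ref{thm:lower}}

We use a mixture over scales, as in lower bounds for adaptive testing (Spokoiny, 1996). Put $c=450M^2$. Since (W) fails, $\sum_j\exp(-cw_j^2)\to\infty$ along a subsequence. This remains true after the following reductions of the index set.
\begin{itemize}
\item Discard the $j$ with $w_j>j$, and those below a large constant $j_0(M)$.
\item Keep only the residue class modulo 3 that has the largest sum.
\item For each remaining $j$, let $k(j)\in(2^{j-1},2^j]$ attain $w_j$. Discard an index that minimizes $\rho\{k(j)\}$, and call its level $k'$.
\end{itemize}
Call the remaining set $\mathcal J$. For $j\in\mathcal J$, put $\alpha_j=k(j)/n$ and $\varepsilon_j=30Mw_jk(j)^{-1/2}$. If $j_0$ is large, then $\varepsilon_j\le1/2$, $k(j)\ge Mw_j^2$ and $k'\ge Mw(k')^2$. Define a distribution function on $[0,1]$ by
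\[
F_j(\alpha)=\alpha+\varepsilon_j(\alpha_j/2-|\alpha-\alpha_j|)_+ .
\]
Let $P_j$ be the model with $y_i=-U_i$ for odd $i$ and $y_i=-F_j^{-1}(U_i)$ for even $i$. The design is saturated, so this model is linear. It satisfies (A4) with $C_Q=2$, because $F_j^{-1}$ has slopes in $[2/3,2]$.

The intervals $(\alpha_j/2,3\alpha_j/2)$ are disjoint and do not contain $k'/n$. So under $P_j$ the slope at level $k'/n$ is zero. At level $\alpha_j$ it is
\[
\frac{\alpha_j-F_j^{-1}(\alpha_j)}2=\frac{\varepsilon_j\alpha_j}{4(1+\varepsilon_j)}\ge5M\rho\{k(j)\}.
\]
Since $|A\Sigma_n^{-1/2}|\le2$ and $\rho(k')\le\rho\{k(j)\}$, we have $P_j\in\mathcal P_n(M)$.

Let $L_j=dP_j/dP_0$. The functions $F_j'-1$ have disjoint supports and integrate to zero, so $E_{P_0}L_jL_{j'}=1$ for $j\ne j'$. Also
\[
E_{P_0}L_j^2\le(1+\varepsilon_j^2\alpha_j)^{n/2}\le\exp(cw_j^2).
\]
With mixing probabilities $\pi_j\propto\exp(-cw_j^2)$ on $\mathcal J$,
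\[
E_{P_0}\Big(\sum_{j\in\mathcal J}\pi_jL_j-1\Big)^2\le\sum_{j\in\mathcal J}\pi_j^2e^{cw_j^2}=\Big(\sum_{j\in\mathcal J}e^{-cw_j^2}\Big)^{-1}\to0 .
\]
Hence $\sum_j\pi_jE_{P_j}\phi_n-E_{P_0}\phi_n\to0$ along the subsequence, which proves the theorem. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bai, S. and Zhang, T. (2024). Tail adversarial stability for regularly varying linear processes and their extensions. \emph{Extremes} 27, 33--65.

Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119, 1055--1080.

Berkes, I., H\"ormann, S. and Schauer, J. (2009). Asymptotic results for the empirical process of stationary sequences. \emph{Stochastic Process. Appl.} 119, 1298--1324.

Chen, K., Galvao, A. F., Rho, S., Vogelsang, T. J. and Yoon, J. (2026). Fixed-smoothing uniform inference for quantile regression. arXiv:2609.05883.

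Chernozhukov, V. (2005). Extremal quantile regression. \emph{Ann. Statist.} 33, 806--839.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.

Chernozhukov, V. and Fern\'andez-Val, I. (2011). Inference for extremal conditional quantile models, with an application to market and birthweight risks. \emph{Rev. Econ. Stud.} 78, 559--589.

Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2010). Quantile and probability curves without crossing. \emph{Econometrica} 78, 1093--1125.

Chernozhukov, V., Hansen, C. and Jansson, M. (2009). Finite sample inference for quantile regression models. \emph{J. Econometrics} 152, 93--103.

Cs\"org\H o, M., Cs\"org\H o, S., Horv\'ath, L. and Mason, D. M. (1986). Weighted empirical and quantile processes. \emph{Ann. Probab.} 14, 31--85.

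Davis, R. A. and Hsing, T. (1995). Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23, 879--917.

Drees, H. (2000). Weighted approximations of tail processes for $\beta$-mixing random variables. \emph{Ann. Appl. Probab.} 10, 1274--1301.

Drees, H., Jan{\ss}en, A. and Neblung, S. (2021). Cluster based inference for extremes of time series. \emph{Stochastic Process. Appl.} 142, 1--33.

D\"umbgen, L. and Wellner, J. A. (2023). A new approach to tests and confidence bands for distribution functions. \emph{Ann. Statist.} 51, 260--289.

Einmahl, J. H. J. (1997). Poisson and Gaussian approximation of weighted local empirical processes. \emph{Stochastic Process. Appl.} 70, 31--58.

Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space. \emph{Trans. Amer. Math. Soc.} 360, 6677--6693.

Elsner, J. B., Kossin, J. P. and Jagger, T. H. (2008). The increasing intensity of the strongest tropical cyclones. \emph{Nature} 455, 92--95.

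Hall, P., Peng, L. and Yao, Q. (2002). Moving-maximum models for extrema of time series. \emph{J. Statist. Plann. Inference} 103, 51--63.

Jan{\ss}en, A. (2019). Spectral tail processes and max-stable approximations of multivariate regularly varying time series. \emph{Stochastic Process. Appl.} 129, 1993--2009.

Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Li, X., Lei, Q. and Wu, W. B. (2026). Directional bias in quantile SGD and score-inversion inference under dependence. arXiv:2611.28367.

Liu, W., Xiao, H. and Wu, W. B. (2013). Probability and moment inequalities under dependence. \emph{Statist. Sinica} 23, 1257--1272.

Resnick, S. I. (2007). \emph{Heavy-Tail Phenomena}. Springer.

Rootz\'en, H. (2009). Weak convergence of the tail empirical process for dependent sequences. \emph{Stochastic Process. Appl.} 119, 468--490.

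Smith, R. L. and Weissman, I. (1996). Characterization and estimation of the multivariate extremal index. Technical report, University of North Carolina.

Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24, 2477--2498.

Wang, H. J., Li, D. and He, X. (2012). Estimation of high conditional quantiles for heavy-tailed distributions. \emph{J. Amer. Statist. Assoc.} 107, 1453--1464.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

Zhang, T. (2021). High-quantile regression for tail-dependent time series. \emph{Biometrika} 108, 113--126.

Zhang, T., Wu, F. and Gao, J. (2026). A generative high quantile homogeneity test using Bahadur representation for heteroskedastic high quantile regression of tail dependent time series. arXiv:2605.10915.

\endgroup
\end{document}
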